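\documentclass[11pt]{amsart}
\usepackage[english]{babel}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}

\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\Ric}{Ric}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathbf{M}}

\title{A short proof of the splitting theorem for scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
O.~Chodosh, M.~Eichmair, and V.~Moraru \cite{CEM} proved that an absolutely area-minimizing cylinder forces a complete, orientable $3$-manifold of non-negative scalar curvature to be flat. We give a simpler proof. One functional, the area renormalized by that of the cylinder, replaces their Plateau problems and their auxiliary notion of area-minimizing surface.
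\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a complete Riemannian $3$-manifold whose scalar curvature $R$ is non-negative. By work going back to D.~Fischer-Colbrie and R.~Schoen \cite{FCS}, every complete, two-sided stable minimal cylinder in $(M,g)$ is flat and totally geodesic. The ambient metric need not be flat. As M.~Cai and G.~Galloway \cite{CG} observe, such cylinders exist in the product of a line with a convex sphere that has a flat equatorial band. O.~Chodosh, M.~Eichmair, and V.~Moraru have shown that rigidity does hold when the cylinder minimizes area, which settles a problem raised in \cite{FCS, CG}.

\begin{theorem}[\cite{CEM}] \label{thm:main}
Suppose that $(M,g)$ is a complete, connected, orientable Riemannian $3$-manifold with $R \geq 0$ and that $S \subset M$ is a properly embedded, absolutely area-minimizing surface homeomorphic to $\mathbb{S}^1 \times \R$. Then $g$ is flat and, after scaling, standard $\mathbb{S}^1 \times \R^2$ is a Riemannian cover of $(M,g)$.
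\end{theorem}

The purpose of this paper is to give a simpler proof of Theorem \ref{thm:main}.

The proof in \cite{CEM} builds on the work of M.~Anderson and L.~Rodr\'iguez \cite{AR} and of G.~Liu \cite{Liu} on Ricci curvature, and on its adaptation to scalar curvature by A.~Carlotto, O.~Chodosh, and M.~Eichmair \cite{CCE}. One cuts $M$ along $S$, shrinks the metric in a small ball, and solves Plateau problems in large domains that are made mean-convex by a second change of metric. New surfaces arise from limits in three parameters. To exclude planes and spheres among them, the authors introduce the class of ``homologically*'' area-minimizing surfaces, show that a ribbon closes up, and prove a separation lemma. Tori can still occur and are handled by the rigidity theorem of \cite{CG}. The construction is then restarted from each new cylinder. H.~Hong and G.~Wang \cite{HW} follow this scheme for manifolds with boundary, and J.~Chen and H.~Hong \cite{CH} use related arguments for intermediate curvature under a topological hypothesis. We know of no other proof of Theorem \ref{thm:main}.

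Our proof obtains all the surfaces at once. After passing to a cover, $S$ bounds a region. To each region $E$ we assign a number $\A(E) \in [0,\infty]$ that gives meaning to the difference ``$\area(\partial E) - \area(S)$''. The components of the boundaries $\partial E$ with $\A(E) = 0$ are called \emph{leaves}. We show that the cylindrical leaves fill $M$ and have a parallel unit normal.

The main observation is that the boundary of \emph{every} region $E$ is absolutely area-minimizing up to the error $\A(E)$; see \eqref{eq:key}. The central difficulty described in \cite{CEM} is that local area bounds require working with boundaries, while the exclusion of planes requires competitors that are not homologous. Inequality \eqref{eq:key} provides both. It also excludes closed surfaces of every genus, so the theorem of \cite{CG} is not needed. Moreover, perturbations of $\A$ can be minimized directly on all of $M$. There are thus no Plateau problems, barriers, or special classes of competitors, and the construction is never restarted. From geometric measure theory we need only the interior theory of perimeter minimizers.

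Several ingredients are taken from earlier work. The conformal perturbation in Claim \ref{cl:open} is that of \cite{Liu, CCE}, and the use of a positive Jacobi field in Claim \ref{cl:parallel} follows \cite{AR, Liu, CCE}. The choice of cover and the comparison of two disks in Claim \ref{cl:topology} come from \cite{CEM}. Ordered families of minimizers and renormalized functionals are familiar from the theory of periodic variational problems of J.~Moser \cite{Moser} and V.~Bangert \cite{Bangert}; see also \cite{CdlL, RS}. Our contribution is to use such a functional, together with \eqref{eq:key}, in the present problem.

The definition of absolutely area-minimizing surfaces is recalled in Appendix \ref{sec:am}. The two appendices contain proofs of standard facts and are included only for completeness.

\section{Tools}

The first lemma goes back to D.~Fischer-Colbrie and R.~Schoen \cite[Theorem 3]{FCS}; see also \cite[Appendix C]{CCE}. A short proof is given in Appendix \ref{sec:stable}.

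\begin{lemma} \label{lem:stable}
Let $L$ be a connected, complete, orientable stable minimal surface with unit normal $\nu$ in a Riemannian $3$-manifold. Assume that $L$ is neither compact nor simply connected and that $R \geq 0$ along $L$. Then $L$ is a flat, totally geodesic cylinder, and $R = \Ric(\nu,\nu) = 0$ along $L$.
\end{lemma}

By a \emph{region} we mean a set $E \subset M$ of locally finite perimeter, considered up to null sets. We write $\mu_E = |D\chi_E|$ for its perimeter measure and $\partial E$ both for the support of $\mu_E$ and for the boundary current. Convergence of regions means convergence of their characteristic functions in $L^1_{\mathrm{loc}}$. We use freely the compactness of regions with locally bounded perimeters, the lower semicontinuity of perimeter, the coarea formula, and the inequality
\begin{equation} \label{eq:submodular}
\mu_{E \cup E'} + \mu_{E \cap E'} \leq \mu_E + \mu_{E'};
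\end{equation}
see \cite[Chapters 12 and 13]{Maggi}. A region $E$ is \emph{minimizing} if $\mu_E(U) \leq \mu_{E'}(U)$ whenever $U$ is open and $E \triangle E' \Subset U \Subset M$.

The next lemma is the classical interior regularity and compactness theory of E.~De Giorgi and W.~Fleming; see \cite[\S\S 24, 34, 37]{Simon}.

\begin{lemma} \label{lem:gmt}
A minimizing region $E$ in a Riemannian $3$-manifold $(M,g)$ has smooth boundary, and $\partial E$ is a properly embedded, two-sided stable minimal surface, possibly empty or disconnected.

Suppose that $g_j \to g$ smoothly, that $E_j$ is minimizing for $g_j$, and that $E_j \to E$. Then $E$ is minimizing for $g$ and $\partial E_j \to \partial E$ smoothly with multiplicity one. That is, every limit of points $p_j \in \partial E_j$ lies in $\partial E$, and in a thin tube over any compact domain of $\partial E$, the surface $\partial E_j$ is for large $j$ the normal graph of a function $u_j$, where $u_j \to 0$ smoothly.
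\end{lemma}

Here and below, a \emph{compact domain} in a surface has smooth, possibly empty boundary. A \emph{chain} is a compactly supported integral $2$-current, and $\M$ denotes mass. The hypothesis on $S$ will be used in the following form, which is derived in Appendix \ref{sec:am}:
\begin{equation} \label{eq:am}
\area(D) \leq \M(T) \quad \text{for all compact domains $D \subset S$ and chains $T$ with $\partial T = \partial D$.}
\end{equation}

\begin{lemma} \label{lem:cover}
In the setting of Theorem \ref{thm:main}, there is a connected Riemannian cover of $(M,g)$ in which $S$ lifts to a properly embedded, separating cylinder that satisfies \eqref{eq:am}.
\end{lemma}

\begin{proof}
Take the cover that corresponds to the image of $\pi_1(S)$ in $\pi_1(M)$. The inclusion of $S$ lifts to a proper embedding. The lift satisfies \eqref{eq:am} because the projection is injective on it and does not increase mass. Every loop in the cover is homotopic to a loop in the lift, which can be pushed off the lift by two-sidedness. Hence no loop crosses the lift exactly once, so the lift separates.
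\end{proof}

\section{Proof of Theorem \ref{thm:main}}

By Lemma \ref{lem:cover}, we may assume that $S$ satisfies \eqref{eq:am} and that $S = \partial \Omega$ for a region $\Omega$.

Call a region $F$ \emph{admissible} if $F \triangle \Omega$ is bounded. For such $F$, let
\[
a(F) = \mu_F(U) - \mu_\Omega(U),
\]
where $U$ is any bounded open set with $F \triangle \Omega \Subset U$. An \emph{approximation} of a region $E$ is a sequence of admissible regions $F_k$ such that, on each bounded set, $F_k$ agrees with $E$ for all large $k$. We define the \emph{renormalized area} of $E$ by
\[
\A(E) = \inf \Big\{ \liminf_{k \to \infty} a(F_k) : (F_k) \text{ is an approximation of } E \Big\}.
\]
It has the following properties.
\begin{enumerate}[(i)]
\item $\A \geq 0$ and $\A(\Omega) = 0$. If $E$ has smooth boundary, $D \subset \partial E$ is a compact domain, and $T$ is a chain with $\partial T = \partial D$, then
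\begin{equation} \label{eq:key}
\area(D) \leq \M(T) + \A(E).
\end{equation}
\item If $U$ is open and $E \triangle E' \Subset U \Subset M$, then $\A(E') = \A(E) + \mu_{E'}(U) - \mu_E(U)$.
\item $\A(E \cup E') + \A(E \cap E') \leq \A(E) + \A(E')$.
\item Every sequence of regions on which $\A$ is bounded has a convergent subsequence $E_j \to E$, and
\[
\A(E) - \int \psi \, d\mu_E \leq \liminf_{j \to \infty} \Big( \A(E_j) - \int \psi \, d\mu_{E_j} \Big) \quad \text{for all $\psi \in C_c(M)$ with $0 \leq \psi \leq 1$.}
\]
\end{enumerate}

To see (i), let $F$ be admissible and let $D_0 \subset S$ be a sufficiently large compact domain. The chain $D_0 + \partial F - \partial \Omega$ has boundary $\partial D_0$ and mass $\area(D_0) + a(F)$. Thus $a(F) \geq 0$ by \eqref{eq:am}. If $F$ agrees with $E$ near $D$, then this chain contains $D$. Replacing $D$ by $T$ and using \eqref{eq:am} again gives $0 \leq a(F) - \area(D) + \M(T)$. Now let $F$ run through approximations of $E$. For (ii), make the same change inside $U$ to an approximation of $E$, and then exchange the roles of $E$ and $E'$. For (iii), apply \eqref{eq:submodular} to approximations of $E$ and $E'$. Next, if $U$ is a bounded open set with smooth boundary, then (ii) and $\A(E \cup U) \geq 0$ give
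\begin{equation} \label{eq:bound}
\mu_E(U) \leq \A(E) + \area(\partial U).
\end{equation}
This implies the compactness in (iv). The inequality in (iv) follows from a routine cut-off argument, which we give in Lemma \ref{lem:lsc} below.

By (i) and (ii), every region $E$ with $\A(E) = 0$ is minimizing. A \emph{leaf} is a component of the boundary of such a region. Let $Z$ be the union of all leaves and let $C \subset Z$ be the union of the leaves that are homeomorphic to the cylinder. Then $S \subset C$, and Lemma \ref{lem:stable} applies to every leaf in $C$. Taking $T = 0$ in \eqref{eq:key} shows that no leaf is compact.

\begin{claim} \label{cl:disjoint}
Two leaves that meet are equal.
\end{claim}

Let $\A(E) = \A(E') = 0$ and $p \in \partial E \cap \partial E'$. By (iii), $\A$ vanishes on $E \cup E'$ and on $E \cap E'$, so these regions are also bounded by smooth minimal surfaces. If one of these two surfaces contains $p$, then it touches both $\partial E$ and $\partial E'$ from one side at $p$. By the strong maximum principle, it agrees with both near $p$. If neither contains $p$, then $\chi_E + \chi_{E'} = \chi_{E \cup E'} + \chi_{E \cap E'}$ is constant near $p$. In either case, $\partial E = \partial E'$ near $p$. Thus $\partial E \cap \partial E'$ is open and closed in both $\partial E$ and $\partial E'$, which proves the claim.

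\medskip

We will repeatedly be in the following situation:
\begin{equation} \label{eq:situation} \tag{$*$}
g_j \to g \text{ smoothly}, \qquad E_j \text{ is minimizing for } g_j, \qquad \A(E_j) \to 0, \qquad \partial E_j \ni p_j \to p.
\end{equation}
(The functional $\A$ always refers to $g$.) Let $L_j$ be the component of $\partial E_j$ through $p_j$. By (iv) with $\psi = 0$, a subsequence of the $E_j$ converges to a region on which $\A$ vanishes. Lemma \ref{lem:gmt} shows that $p$ lies on a leaf $L$. It also shows that, along this subsequence, $L_j \to L$ in the following sense: $L_j$ contains a normal graph through $p_j$ of a function $u_j$, the domains of the $u_j$ are connected and exhaust $L$, and $u_j \to 0$ smoothly on compact sets. Every convergent sequence of points in $Z$ gives an instance of \eqref{eq:situation} with $g_j = g$. In particular, $Z$ is closed.

\begin{claim} \label{cl:topology}
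If $p \in C$ in \eqref{eq:situation}, then $L_j$ is neither compact nor simply connected for large $j$.
\end{claim}

Otherwise, we pass to a subsequence with $L_j \to L$ such that all $L_j$ are compact or all $L_j$ are simply connected. Let $\gamma$ be a simple closed geodesic of the flat cylinder $L$. It divides $L$ into two halves of infinite area. In the first case, $\area(L_j) \to \infty$, whereas $\area(L_j) \leq \A(E_j) \to 0$ by \eqref{eq:key}. In the second case, the graph $\gamma_j$ of $u_j$ over $\gamma$ bounds a disk $D_j \subset L_j$. These disks contain the graphs over longer and longer parts of one of the halves of $L$, so $\area(D_j) \to \infty$. On the other hand, the normal segments from $\gamma$ to $\gamma_j$ form an annulus $N_j$ with $\area(N_j) \to 0$. Fix $k$. Suitably oriented, $D_k$, $N_k$, and $N_j$ add up to a chain with boundary $\partial D_j$. By \eqref{eq:key},
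\[
\area(D_j) \leq \area(D_k) + \area(N_k) + \area(N_j) + \A(E_j).
\]
The right-hand side is bounded as $j \to \infty$, a contradiction.

\begin{claim} \label{cl:open}
The set $C$ is open in $M$.
\end{claim}

Claim \ref{cl:topology} with $g_j = g$ and Lemma \ref{lem:stable} show that $C$ is relatively open in $Z$. Given $p \in C$, choose $r > 0$ such that $Z \cap B_{2r}(p) \subset C$ and such that the injectivity radius exceeds $r$ on $B_r(p)$. It suffices to show that $B_r(p) \subset Z$. Suppose that $q \in B_r(p) \setminus Z$ and let $B = B_r(q)$. Then $p \in B$ and $Z \cap \overline{B} \subset C$. Since $Z$ is closed, there is a closed ball $B' \subset B$ of positive radius centered at $q$ that is disjoint from $Z$.

Let $d = \dist(q, \cdot\,)$ and $w = r^2 - d^2$. Define a smooth function $\phi : M \to [0,1]$ by $\phi = e^{-\lambda/w}$ on $B$ and $\phi = 0$ elsewhere. We fix $\lambda > 0$ so large that
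\[
\Delta \phi = \lambda w^{-4} \phi \, \big( 4 (\lambda - 2w) d^2 + w^2 \Delta w \big) > 0 \quad \text{on } B \setminus B'.
\]
For $0 < t < 1/2$, the complete metric $g_t = (1 - t\phi) g$ has scalar curvature
\[
R_{g_t} = \frac{R}{1 - t\phi} + \frac{2t \Delta \phi}{(1 - t\phi)^2} + \frac{3 t^2 |\nabla \phi|^2}{2 (1 - t\phi)^3}.
\]
Thus $R_{g_t} \geq 0$ on $M \setminus B'$ and $R_{g_t} > 0$ on $B \setminus B'$. Consider the functional
\[
\A_t(E) = \A(E) - t \int \phi \, d\mu_E.
\]
By \eqref{eq:bound}, we have $\A_t(E) \geq (1-t) \A(E) - t \area(\partial B)$. Hence, by (iv), $\A_t$ has a minimizer $E_t$ among all regions. The perimeter measure of a region $E$ with respect to $g_t$ is $(1 - t\phi) \mu_E$, so (ii) shows that $E_t$ is minimizing for $g_t$. Since $p$ lies on a leaf and $\phi(p) > 0$, the minimum $\A_t(E_t)$ is negative. It follows that
\[
\partial E_t \cap B \neq \emptyset \qquad \text{and} \qquad \A(E_t) \leq 2t \area(\partial B).
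\]

Choose $t_j \to 0$ and a convergent sequence of points $p_j \in \partial E_{t_j} \cap B$. This is an instance of \eqref{eq:situation}, with limit point in $Z \cap \overline{B} \subset C$. By Claim \ref{cl:topology}, the component $L_j$ of $\partial E_{t_j}$ through $p_j$ is neither compact nor simply connected for large $j$. Moreover, $\partial E_{t_j}$ misses $B'$ for large $j$, since otherwise \eqref{eq:situation} would produce a point of $Z \cap B'$. Thus the scalar curvature of $g_{t_j}$ is non-negative along $L_j$ and positive at $p_j$. This contradicts Lemma \ref{lem:stable}.

\begin{claim} \label{cl:parallel}
The unit normal $\nu$ of the leaves, defined on $C$ up to sign, is smooth and parallel. The metric $g$ is flat on $C$.
\end{claim}

Let $L$ be the leaf through $p \in C$ and let $z$ be the signed distance from $L$ near $p$. We show that, with the appropriate sign of $\nu$,
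\begin{equation} \label{eq:normal}
|\nu - \nabla z|(p') = o(\dist(p', p)) \quad \text{as } p' \to p.
\end{equation}
The left-hand side vanishes on $L$. It is therefore enough to verify \eqref{eq:normal} along a subsequence of any given sequence $p_j \to p$ in $C \setminus L$. We may assume that the leaves $L_j$ through $p_j$ converge to $L$. Let $x_j \in L$ be the point over which $p_j$ lies. By Claim \ref{cl:disjoint}, the graph functions $u_j$ have no zeros. Since $L_j$ and $L$ are both minimal, $u_j$ solves a homogeneous linear elliptic equation whose coefficients converge smoothly on compact sets to those of the Jacobi operator of $L$. By Lemma \ref{lem:stable}, this operator is $\Delta_L$. The Harnack inequality and Schauder estimates show that a subsequence of $u_j / u_j(x_j)$ converges in $C^2_{\mathrm{loc}}$ to a positive harmonic function on $L$. This function lifts to $\R^2$ and is thus constant. Consequently,
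\[
|\nu - \nabla z|(p_j) = O(|\nabla u_j(x_j)|) = o(|u_j(x_j)|).
\]
Since $|u_j(x_j)| = |z(p_j)| \leq \dist(p_j, p)$, this proves \eqref{eq:normal}.

As $L$ is totally geodesic, the Hessian of $z$ vanishes at $p$. So \eqref{eq:normal} says that $\nu$ is differentiable at $p$ with $\nabla \nu = 0$. This holds at every point of $C$. In coordinates it reads $\partial_i \nu^k = -\Gamma^k_{il} \nu^l$, which shows that $\nu$ is smooth. All components of the curvature tensor that involve the parallel field $\nu$ vanish. The remaining component vanishes because the leaves are flat and totally geodesic.

\begin{claim} \label{cl:all}
We have $C = M$.
\end{claim}

Let $\ell$ be the circumference of $S$. Let $W$ be the union of the leaves in $C$ that contain an $\ell$-periodic unit speed geodesic. Such a leaf is a flat cylinder, so it is foliated by geodesics of this kind. Since $S \subset W$, it suffices to show that $W$ is open and closed.

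Let $p \in W$. In the leaf through $p$, take a compact annulus that is foliated by $\ell$-periodic geodesics and has $p$ in its interior. By two-sidedness and Claims \ref{cl:open} and \ref{cl:parallel}, $\nu$ is a well-defined parallel vector field near this annulus. Its flow is isometric for short times, so it moves these geodesics to $\ell$-periodic geodesics that are orthogonal to $\nu$ and fill a neighborhood of $p$. Each of them lies in a leaf, because the leaves in $C$ are complete and totally geodesic. Thus $W$ is open.

Let $p_j \in W$ converge to $p \in M$. A subsequence of the leaves through $p_j$ converges to a leaf $L$ through $p$, which is then flat and totally geodesic. A subsequence of the $\ell$-periodic geodesics through $p_j$ converges to an $\ell$-periodic geodesic in $L$. Being complete, flat, orientable, and non-compact, $L$ is a Euclidean plane or a cylinder. The periodic geodesic excludes the plane. Thus $p \in W$, and $W$ is closed.

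\medskip

By Claims \ref{cl:parallel} and \ref{cl:all}, $(M,g)$ is flat. Since $S$ is totally geodesic, its normal exponential map $S \times \R \to M$ is a local isometry for the product metric. This metric is complete, so the map is a Riemannian covering. After scaling, $S \times \R$ is standard $\mathbb{S}^1 \times \R^2$. \qed

\medskip

It remains to verify the inequality in (iv).

\begin{lemma} \label{lem:lsc}
Let $E_j \to E$ be regions with $\sup_j \A(E_j) < \infty$, and let $\psi \in C_c(M)$ with $0 \leq \psi \leq 1$. Then
\[
\A(E) - \int \psi \, d\mu_E \leq \liminf_{j \to \infty} \Big( \A(E_j) - \int \psi \, d\mu_{E_j} \Big).
\]
\end{lemma}

\begin{proof}
Let $m$ denote the right-hand side. Let $U$ be a ball that contains $\spt \psi$, and choose $\eta \in C_c^\infty(M)$ with $0 \leq \eta \leq 1$ and $\eta = 1$ on $U$. There are admissible regions $F_j$ that agree with $E_j$ near $\spt \eta$ and satisfy $a(F_j) \leq \A(E_j) + 1/j$. The function $v_j = \eta \chi_E + (1 - \eta) \chi_{F_j}$ satisfies
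\[
|D v_j| \leq \mu_{F_j} + \eta \, (\mu_E - \mu_{E_j}) + |\nabla \eta| \, |\chi_E - \chi_{E_j}| \, d\mathrm{vol},
\]
and the mass of the last term tends to zero. For $0 < s < 1$, the set $\{v_j > s\}$ agrees with $E$ in $U$ and with $F_j$ outside $\spt \eta$. By the coarea formula, one of these sets is an admissible region $G_j$ with
\[
a(G_j) \leq \A(E_j) + \int \eta \, d\mu_E - \int \eta \, d\mu_{E_j} + o(1).
\]
Since $\eta - \psi \geq 0$, the lower semicontinuity of perimeter gives $\int (\eta - \psi) \, d\mu_E \leq \int (\eta - \psi) \, d\mu_{E_j} + o(1)$. Hence $\liminf_j a(G_j) \leq m + \int \psi \, d\mu_E$. Letting $U$ exhaust $M$ and choosing a suitable $G_j$ for each $U$, we obtain an approximation of $E$ which shows that $\A(E) \leq m + \int \psi \, d\mu_E$.
\end{proof}

\appendix

\section{Notions of area-minimizing surfaces} \label{sec:am}

We use the definition of \cite{CEM}. An oriented, properly embedded surface $S$ without boundary is \emph{absolutely area-minimizing} if $\area(S \cap U) \leq \area(S' \cap U)$ for all open sets $U \Subset M$ and all oriented, properly embedded surfaces $S'$ without boundary that agree with $S$ outside $U$. We recall the standard smoothing argument which shows that this implies \eqref{eq:am}.

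Let $D$ and $T$ be as in \eqref{eq:am} and consider the cycle $X = S - D + T$, with mass measure $\|X\|$. Choose a bounded open set $U \supset D \cup \spt T$ whose boundary is smooth and transverse to $S$. Since
\[
\|X\|(\overline{U}) \leq \area(S \cap U) - \area(D) + \M(T),
\]
it suffices to show that $\area(S \cap U) \leq \|X\|(\overline{U})$.

Locally, $X$ is the boundary of the $3$-current given by an integer-valued $BV$ function $f$ with $|Df| = \|X\|$; see \cite[\S 27]{Simon}. This function is unique up to adding an integer. Near $\partial U$, it is locally constant off $S$ and jumps by one across $S$. There, we smooth $f$ by spreading the jump over $\{|z| < \varepsilon\}$ as a monotone function of the signed distance $z$ from $S$. Elsewhere, we mollify $f$ at scale $\varepsilon$ in finitely many charts. We combine the results by a fixed partition of unity. These operations commute with adding constants, so they yield smooth maps $f_\varepsilon : \overline{U} \to \R/\mathbb{Z}$. The terms of $df_\varepsilon$ that involve derivatives of the partition of unity tend to zero in $L^1$, so that
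\[
\int_U |df_\varepsilon| \leq \|X\|(\overline{U}) + o(1) \quad \text{as } \varepsilon \to 0.
\]
By the coarea formula and Sard's theorem, $f_\varepsilon$ has a non-zero regular value whose preimage has area at most $\|X\|(\overline{U}) + o(1)$. This preimage is an oriented, embedded surface. In a fixed collar of $\partial U$, it is parallel to $S$ at distance less than $\varepsilon$ and has the same orientation. Cutting off its height over $S$ in the collar changes its area by $o(1)$ and produces a competitor $S'$. We conclude by letting $\varepsilon \to 0$.

\section{Proof of Lemma \ref{lem:stable}} \label{sec:stable}

We use the conformal method of D.~Fischer-Colbrie \cite{FC}. Let $h$ be the induced metric of $L$, let $K$ be its Gauss curvature, and let $V = (R + |\mathrm{II}|^2)/2 \geq 0$, where $\mathrm{II}$ is the second fundamental form. The Gauss equation gives $|\mathrm{II}|^2 + \Ric(\nu,\nu) = V - K$. A complete, non-compact, two-sided stable minimal surface carries a positive Jacobi field \cite[Theorem 1]{FCS}. Thus there is $u > 0$ with $\Delta_L u = (K - V) u$. The metric $u^2 h$ has Gauss curvature
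\[
\tilde K = u^{-2} (K - \Delta_L \log u) = u^{-2} \big( V + |\nabla \log u|^2 \big) \geq 0.
\]

Suppose that $u^2 h$ is incomplete. A shortest divergent path from a given point is then a minimizing geodesic of finite length. We parametrize it by $h$-arclength $s \in [0,\infty)$, so that $\int_0^\infty u \, ds < \infty$. Let $\eta \in C_c^\infty([0,\infty))$ with $\eta(0) = 0$. The second variation of length for $u^2 h$, with normal speed $u \eta$, and the bound $\tilde K \geq u^{-4} (u')^2$ give
\[
0 \leq \int_0^\infty u^{-1} \big( ((u\eta)')^2 - (u')^2 \eta^2 \big) \, ds = - \int_0^\infty u \, \big( (\eta')^2 + 2 \eta \eta'' \big) \, ds.
\]
Take $\eta(s) = k \zeta(s/k)$, where $\zeta \in C_c^\infty([0,\infty))$ and $\zeta(s) = s$ on $[0,1]$. As $k \to \infty$, the right-hand side tends to $-\int_0^\infty u \, ds < 0$ by dominated convergence. This contradiction shows that $u^2 h$ is complete.

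By a theorem of S.~Cohn-Vossen \cite{CV}, a connected, complete, non-compact surface of non-negative curvature is flat or diffeomorphic to the plane. Hence $\tilde K = 0$. It follows that $V = 0$, that $u$ is constant, and that $K = 0$. Thus $\mathrm{II}$, $R$, and $\Ric(\nu,\nu)$ vanish along $L$. Finally, a complete, flat, orientable surface that is neither compact nor simply connected is a cylinder. \qed

\begin{thebibliography}{99}

\bibitem{AR}
Michael Anderson and Lucio Rodr\'iguez, \emph{Minimal surfaces and $3$-manifolds of nonnegative Ricci curvature}, Math. Ann. \textbf{284} (1989), no.~3, 461--475.

\bibitem{Bangert}
Victor Bangert, \emph{On minimal laminations of the torus}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{6} (1989), 95--138.

\bibitem{CdlL}
Luis Caffarelli and Rafael de la Llave, \emph{Planelike minimizers in periodic media}, Comm. Pure Appl. Math. \textbf{54} (2001), 1403--1441.

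\bibitem{CG}
Mingliang Cai and Gregory Galloway, \emph{Rigidity of area minimizing tori in $3$-manifolds of nonnegative scalar curvature}, Comm. Anal. Geom. \textbf{8} (2000), no.~3, 565--573.

\bibitem{CCE}
Alessandro Carlotto, Otis Chodosh, and Michael Eichmair, \emph{Effective versions of the positive mass theorem}, Invent. Math. \textbf{206} (2016), no.~3, 975--1016.

\bibitem{CH}
Jingche Chen and Han Hong, \emph{Intermediate curvature and splitting theorem}, preprint, arXiv:2604.26529 (2026).

\bibitem{CEM}
Otis Chodosh, Michael Eichmair, and Vlad Moraru, \emph{A splitting theorem for scalar curvature}, Comm. Pure Appl. Math. \textbf{72} (2019), no.~6, 1231--1242; arXiv:1804.01751.

\bibitem{CV}
Stefan Cohn-Vossen, \emph{K\"urzeste Wege und Totalkr\"ummung auf Fl\"achen}, Compositio Math. \textbf{2} (1935), 69--133.

\bibitem{FC}
Doris Fischer-Colbrie, \emph{On complete minimal surfaces with finite Morse index in three-manifolds}, Invent. Math. \textbf{82} (1985), no.~1, 121--132.

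\bibitem{FCS}
Doris Fischer-Colbrie and Richard Schoen, \emph{The structure of complete stable minimal surfaces in $3$-manifolds of nonnegative scalar curvature}, Comm. Pure Appl. Math. \textbf{33} (1980), no.~2, 199--211.

\bibitem{HW}
Han Hong and Gaoming Wang, \emph{A splitting theorem for $3$-manifold with nonnegative scalar curvature and mean-convex boundary}, preprint, arXiv:2501.08677 (2025).

\bibitem{Liu}
Gang Liu, \emph{$3$-manifolds with nonnegative Ricci curvature}, Invent. Math. \textbf{193} (2013), no.~2, 367--375.

\bibitem{Maggi}
Francesco Maggi, \emph{Sets of finite perimeter and geometric variational problems}, Cambridge Studies in Advanced Mathematics, vol.~135, Cambridge University Press, Cambridge, 2012.

\bibitem{Moser}
J\"urgen Moser, \emph{Minimal solutions of variational problems on a torus}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{3} (1986), 229--272.

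\bibitem{RS}
Paul Rabinowitz and Edward Stredulinsky, \emph{On some results of Moser and of Bangert}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{21} (2004), 673--688.

\bibitem{Simon}
Leon Simon, \emph{Lectures on geometric measure theory}, Proceedings of the Centre for Mathematical Analysis, vol.~3, Australian National University, Canberra, 1983.

\end{thebibliography}

\end{document}
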